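\documentclass[reqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LCD}{\mathbf{RLogLCD}_{L,u}}
\newcommand{\smin}{s_{\min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\supp}{supp}

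\title{A distance theorem for random tensors, and their smallest singular value up to the dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ independent random tensors of fixed order $d\ge2$, each built from $n$ independent subgaussian variables, in a space of dimension $m\asymp n^d$. Examples are simple tensors $x_1\otimes\dots\otimes x_d$ and powers $X^{\otimes d}$ of random sign vectors. We prove that for every $N\le m$ their smallest singular value satisfies
\[
\Pr\Big(\smin\le\eps\,\frac{m-N+1}{\sqrt m}\Big)\le(C\eps)^{m-N+1}+2e^{-cn}.
\]
This is the Rudelson--Vershynin estimate for random tensors. The case $N=m$ answers a question of Luh on conditioning at the dimension threshold, at the optimal scale $m^{-1/2}$, and shows that linear dependence is exponentially unlikely in $n$. The variables need not be identically distributed.

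The proof carries the Randomized Logarithmic LCD of Fernandez from linear forms to polynomials. This also gives a distance theorem for random tensors in every codimension up to a constant multiple of $n$.
\end{abstract}

\section{Introduction}

The linear independence of vectors $\phi_1,\dots,\phi_N$ in an $m$-dimensional Euclidean space is measured by
\[
\smin:=\inf_{a\in\mathbb S^{N-1}}\Big\lVert\sum_{i=1}^Na_i\phi_i\Big\rVert .
\]
Write $k=m-N+1$. When all coordinates are i.i.d.\ standardized subgaussian variables, Rudelson and Vershynin \cite{RV08,RV09} proved that
\begin{equation}\label{eq:RV}
\Pr(\smin\le\eps k/\sqrt m)\le(C\eps)^k+e^{-cm}.
\end{equation}
Their main ingredient is a \emph{distance theorem}, a small ball estimate for the distance from one random vector to the span of others. Such theorems have been extended to heavy-tailed and inhomogeneous matrices by Livshyts \cite{Liv}, by Livshyts, Tikhomirov and Vershynin \cite{LTV}, and by Fernandez \cite{Fer}. All of these results assume independent coordinates.

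A random tensor of order $d$ has about $n^d$ coordinates, but these are functions of only $n$ independent variables. Its behavior is accordingly less well understood. Lower bounds on $\smin$ when $N$ is a fraction of $m$ are used in tensor decomposition \cite{BCMV,BESV}. Linear independence of $(1-o(1))m$ Boolean tensors was proved by Abbe, Shpilka and Wigderson \cite{ASW} and applied to threshold functions by Baldi and Vershynin \cite{BV}. Vershynin \cite{V20} bounded $\smin$ for $(1-o(1))m$ simple tensors, by a concentration argument that needs large codimension.

Recently Luh \cite{Luh} proved that Boolean tensor powers are independent with high probability at the threshold $N=m$. His bound on the probability of dependence is larger than $n^{-1/2}$. He asked whether random tensors remain well conditioned at the threshold. We answer this by proving the analogue of \eqref{eq:RV} for all $N\le m$.

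Here is the model. Fix $d\ge2$, $\kappa>0$ and $B\ge1$. A random vector $X\in\R^n$ is \emph{admissible} if its coordinates $\xi$ are independent and satisfy $\E\xi=0$, $\E\xi^2=1$ and $\E\exp(\xi^2/B^2)\le2$. Let $\mathcal P$ be the space of real multilinear polynomials of degree at most $d$ in $n$ variables, with the monomials as an orthonormal basis. Fix any subspace
\[
V\subset\mathcal P,\qquad m:=\dim V\ge\kappa n^d .
\]
Let $X_1,\dots,X_m$ be independent admissible vectors, possibly with different laws. Define $\phi_i\in V$ by
\[
\ip f{\phi_i}=f(X_i)\qquad\text{for all }f\in V.
\]
If $V$ is spanned by monomials, then $\phi_i$ is the list of their values at $X_i$. For a random vector $Z$, write $\cL(Z,r):=\sup_v\Pr(\norm{Z-v}\le r)$.

\begin{theorem}\label{thm:distance}
There are $C,c,\lambda>0$, depending only on $d,\kappa,B$, with the following property. Let $1\le k\le\lambda n$ and let $H$ be the span of $\phi_1,\dots,\phi_{m-k}$. With probability at least $1-2e^{-cn}$, the subspace $H$ is such that, conditionally on it,
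\[
\cL(P_{H^\perp}\phi_m,\eps\sqrt k)\le(C\eps)^k+e^{-cn}\qquad\text{for all }\eps\ge0.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
There are $C,c>0$, depending only on $d,\kappa,B$, such that for $1\le N\le m$, $k=m-N+1$ and $\eps\ge0$, the vectors $\phi_1,\dots,\phi_N$ satisfy
\[
\Pr(\smin\le\eps k/\sqrt m)\le(C\eps)^k+2e^{-cn}.
\]
\end{theorem}

\begin{corollary}\label{cor:models}
The bound of Theorem~\ref{thm:main} holds for each of the following families.
\begin{enumerate}
\item $N\le m=\ell^d$ independent tensors $x_1\otimes\dots\otimes x_d$ with independent admissible factors in $\R^\ell$. Here $n=d\ell$.
\item $N\le m$ independent tensors $X^{\otimes d}$ with $X$ uniform on $\{-1,1\}^n$. Here $m=\binom nd+\binom n{d-2}+\cdots$ is the dimension of the span of all such tensors.
\end{enumerate}
\end{corollary}

For $N=m$ the scale $m^{-1/2}$ is optimal (Remark~\ref{rem:sharp}). An additive term exponential in $n$ is necessary, because two sign vectors coincide with probability $2^{-n}$.

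Our starting point is the Randomized Logarithmic LCD of \cite{Fer}, which combines the randomized LCD of \cite{LTV} with the logarithmic LCD of \cite{V14,RV16}. For a unit vector $v$ it is the infimum of the $\theta>0$ with
\begin{equation}\label{eq:Fer}
\E\dist^2(\theta v\star\bar X,\mathbb Z^n)<L^2\log_+(u\theta/L).
\end{equation}
Here $\bar X$ is the difference of two independent copies of $X$, and $\star$ is the coordinatewise product. Up to a constant, the left side is a lower bound for $-\log|\E e^{2\pi\ii\theta\ip vX}|$. The right side is chosen so that, below the LCD, the characteristic function decays fast enough to be integrated in dimension about $L^2$. We keep the right side, and put the logarithm of the characteristic function itself on the left. This makes sense for polynomials. (A measure of structure based on characteristic functions also appears in \cite{LT}.)

As in \cite{LTV,Fer}, we take the minimum of the LCD over the laws of the rows, and show in two steps that it is large for normal vectors.
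\begin{enumerate}
\item Every unit polynomial vanishing at half of the points $X_i$ has LCD at least $c\sqrt n$.
\item The level sets of the LCD between $c\sqrt n$ and $\sqrt n\,e^{cn/k}$ can be discarded.
\end{enumerate}
The first step needs a substitute for compressible vectors. We show, by induction on the order of a tensor, that polynomials with slowly decaying characteristic function have metric entropy at most a small multiple of $n^d$.

The second step has two difficulties. There is no lattice from which to build a net, and losses of size $C^m$ cannot be paid for with probabilities of size $e^{-cn}$. We therefore expose $m-n$ points first, and work in an $n$-dimensional space of polynomials vanishing at them. The first step applies to \emph{differences} of polynomials in this space. So the functions $e^{\ii f}$ are nearly orthogonal at moderate distances, and Bessel's inequality supplies the net.

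Section~\ref{sec:pre} collects preliminaries. Section~\ref{sec:lcd} defines the LCD, and Section~\ref{sec:general} turns it into small ball estimates. Section~\ref{sec:disc} contains the entropy bounds. Theorem~\ref{thm:distance} is proved in Section~\ref{sec:distance}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:smin}, which ends with remarks on sharpness and on the limits of the method.

\section{Preliminaries}\label{sec:pre}

Constants $C,c>0$ depend only on $d,\kappa,B$ and on any parameter shown as a subscript, and may change between occurrences. We assume that $n$ is large in terms of all fixed parameters. The theorems follow for smaller $n$ by decreasing $c$. The norm $\norm\cdot$ is Euclidean, so for matrices and tensors it is the Hilbert--Schmidt norm. For admissible $X$ and $f\in\mathcal P$ we have $\E f(X)^2=\norm f^2$. We put $\alpha=1/d$, and
\[
K_I:=\{f\in V:f(X_i)=0\text{ for all }i\in I\},\qquad I\subset[m].
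\]

A set is $\rho$-separated if its points are at mutual distance at least $\rho$. Such a subset of a $w$-dimensional unit ball has at most $(1+2/\rho)^w$ points. A maximal $\rho$-separated subset of a set is a $\rho$-net of it. We use four standard facts.

\begin{itemize}
\item[(F1)] If $Z\in\R^n$ has independent coordinates with bounded subgaussian norms, then $\Pr(\norm Z>C\sqrt n)\le e^{-n}$ \cite{Vbook}.
\item[(F2)] If moreover the coordinates are centered with variance $4$, and $\dim E=w$, then $\Pr(\norm{P_EZ}\le\sqrt w)\le2e^{-cw}$ \cite[Theorem 2.1]{RV13}.
\item[(F3)] (Sudakov's inequality \cite{Vbook}.) The image of a ball of radius $r$ under a linear map $F$ can be partitioned into at most $\exp(Cr^2\norm F^2/R^2)$ sets of diameter at most $R$.
\item[(F4)] (Esseen's inequality \cite{Ess}.) If $Z$ takes values in a $k$-dimensional space $E$ and $s>0$, then
\[
\cL(Z,s\sqrt k)\le(Cs)^k\int_{f\in E,\ \norm f<2\pi\sqrt k/s}|\E e^{\ii\ip fZ}|\,df .
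\]
\end{itemize}
With (F4) we use the following bound, which comes from polar coordinates:
\begin{equation}\label{eq:polar}
\int_{\R^k}\min\{1,(r/\norm x)^p\}\,dx=\frac p{p-k}\,r^k\vol(B_2^k)\le(Cr/\sqrt k)^k\qquad(p\ge4k/3).
\end{equation}

\begin{lemma}\label{lem:tail}
For admissible $X$, unit $f\in\mathcal P$ and $h\ge0$,
\[
\Pr(|f(X)|>h)\le2e^{-ch^{2/d}},\qquad \E e^{|f(X)|^\alpha}\le C,\qquad \E e^{-|f(X)|^\alpha}\le e^{-c}.
\]
\end{lemma}
\begin{proof}
Let $X'$ be an independent copy of $X$. By multilinearity, $f(X)=\E_{X'}f(X-X')$. Let $f^+$ be obtained from $f$ by taking absolute values of the coefficients, and let $G$ be a standard Gaussian vector. For even $p$, Jensen's inequality, termwise comparison of moments and Gaussian hypercontractivity give
\[
\E f(X)^p\le\E f(X-X')^p\le\E f^+(CG)^p\le(Cp^{d/2})^p.
\]
This proves the first two claims. The third follows because the Paley--Zygmund inequality gives $\Pr(|f(X)|\ge1/2)\ge c$.
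\end{proof}

The next lemma plays the role of an operator norm bound in our net arguments.

\begin{lemma}\label{lem:quasi}
Let $W\subset V$ be a fixed subspace of dimension $w$, and let $|I|\le w$. With probability at least $1-e^{-w}$,
\[
\sum_{i\in I}|f(X_i)|^\alpha\le Cw\norm f^\alpha\qquad\text{for all }f\in W.
\]
\end{lemma}
\begin{proof}
Take a $1/2$-net of the unit sphere of $W$ of size at most $5^w$. By Lemma~\ref{lem:tail} and Markov's inequality, with the stated probability the sum is at most $Cw$ at every net point. Since $|x+y|^\alpha\le|x|^\alpha+|y|^\alpha$, its supremum $M$ over the sphere satisfies $M\le Cw+2^{-\alpha}M$.
\end{proof}

\section{Randomized Logarithmic LCD of a polynomial}\label{sec:lcd}

Put $\Phi_i(f):=\E e^{\ii f(X_i)}$. These are deterministic functions, which depend only on the laws of the $X_i$.

\begin{definition}
For $L\ge1$, $u\in(0,1)$ and a unit polynomial $f\in V$, set
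\[
\LCD(f):=\min_{i\in[m]}\ \inf\big\{\theta>0:-\log|\Phi_i(\theta f)|<L^2\log_+(u\theta/L)\big\}.
\]
For a subspace $E$, let $\LCD(E)$ be the infimum over its unit vectors.
\end{definition}

Thus, for all $i$,
\begin{equation}\label{eq:decay}
|\Phi_i(\theta f)|\le\min\{1,(L/u\theta)^{L^2}\}\qquad\text{when }0<\theta<\LCD(f).
\end{equation}

Let $c_0\in(0,1)$ be a constant. Its value is fixed in Proposition~\ref{prop:regular}, whose proof does not use the LCD. From now on $u$ is defined by $u^2=c_0/(1+\log(1/c_0))$.

\begin{definition}
A subspace $K\subset V$ is \emph{regular} if
\[
|\Phi_i(f)|\le c_0^{-1}e^{-c_0\norm f^2}\qquad\text{for all }i\in[m]\text{ and }f\in K\text{ with }\norm f\le c_0\sqrt n.
\]
\end{definition}

\begin{lemma}\label{lem:lcd}
Let $f$ be a unit vector in a regular subspace.
\begin{enumerate}
\item $\LCD(f)\ge c_0\sqrt n$ for every $L\ge1$.
\item Let $L^2=8k$ with $1\le k\le u^2c_0^2n/16$. Then for all $i$,
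\begin{align}
|\Phi_i(\theta f)|&\le\min\{1,C\theta^{-8}\}&&\text{for }0<\theta<\LCD(f),\label{eq:eight}\\
\Pr(|f(X_i)|\le s)&\le Cs&&\text{for }s\ge2\pi/\LCD(f).\label{eq:onedim}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
No $\theta\le L/u$ satisfies the inequality defining the LCD. If $L/u<\theta\le c_0\sqrt n$, then $u\theta>1$, and so
\[
-\log|\Phi_i(\theta f)|\ge c_0\theta^2-u^2\theta^2\log(1/c_0)=u^2\theta^2\ge L^2\log(u\theta/L).
\]
This proves the first claim.

For $\theta\le c_0\sqrt n$, \eqref{eq:eight} follows from regularity. For larger $\theta$ we have $8k/(u\theta)^2\le1/2$, and \eqref{eq:decay} gives
\[
|\Phi_i(\theta f)|\le(8k/u^2)^4\,\theta^{-8}\,2^{4-4k}\le C\theta^{-8}.
\]
Finally, \eqref{eq:onedim} follows from \eqref{eq:eight} and (F4) in dimension one.
\end{proof}

\section{Distance to general subspaces}\label{sec:general}

In this section $E\subset V$ is deterministic. The first estimate is the argument of \cite{RV16,Fer} in our setting.

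\begin{proposition}\label{prop:sb}
If $\dim E=k$, $L^2=8k$ and $\eps\ge2\pi\sqrt k/\LCD(E)$, then $\cL(P_E\phi_i,\eps\sqrt k)\le(C\eps)^k$ for all $i$.
\end{proposition}
\begin{proof}
The characteristic function of $P_E\phi_i$ is the restriction of $\Phi_i$ to $E$. Apply (F4), then \eqref{eq:decay}, then \eqref{eq:polar} with $r=L/u$ and $p=8k$.
\end{proof}

For $N<m$ we need an estimate that is uniform over linear combinations, as in \cite{RV09}. We replace the net used there by a volume argument, modelled on the weighted random rounding of \cite{Liv}. For $J\subset[m]$ with least element $j_0$, and $R\ge1$, set
\[
Q_R(J):=\{b\in\R^J:b_{j_0}=1,\ R^{-1}\le|b_j|\le R\text{ for all }j\}.
\]

\begin{proposition}\label{prop:uniform}
Let $|J|=k\ge1$ and $\dim E=2k-1$. Suppose that
\begin{equation}\label{eq:good}
|\Phi_j(f)|\le\min\{1,C\norm f^{-8}\}\qquad\text{for all }j\in J\text{ and }f\in E\text{ with }\norm f<D.
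\end{equation}
If $4\pi R/D\le\eps\le1/(2R)$, then
\[
\Pr\Big(\exists b\in Q_R(J):\Big\lVert\sum_{j\in J}b_jP_E\phi_j\Big\rVert\le\eps k\Big)\le(C_R\eps)^k.
\]
\end{proposition}
\begin{proof}
For $k=1$ this follows from (F4). Let $k\ge2$. Put $W_j=P_E\phi_j$ and $\omega_j=1+\norm{W_j}/\sqrt k$. Since $\E\norm{W_j}^2=2k-1$, we have $\E\omega_j^2\le6$. Split $J$ into sets $J_1,J_2$ of size at least $k/3$.

Fix $b\in Q_{2R}(J)$ and $l\in\{1,2\}$. Apply (F4) to $\sum_{j\in J_l}b_jW_j$, in dimension $2k-1$ and with $s=2\eps k/\sqrt{2k-1}$. On the domain of integration $\norm{b_jf}<4\pi R/\eps\le D$. So the integrand is at most $\min\{1,(C_R/\norm f)^{8k/3}\}$, and \eqref{eq:polar} gives
\begin{equation}\label{eq:half}
\cL\Big(\sum_{j\in J_l}b_jW_j,\,2\eps k\Big)\le(C_R\eps)^{2k-1}.
\end{equation}

Now suppose that the event $\mathcal E$ in the statement holds with witness $b$. Add to each $b_j$, $j\ne j_0$, an independent uniform variable on $[-\eps/\omega_j,\eps/\omega_j]$. The new vector lies in $Q_{2R}(J)$, and the mean square change in $\sum b_jW_j$ is at most $\eps^2k^2/3$. So the sum has norm at most $2\eps k$ on at least half of this box. Hence
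\[
\mathbf 1_{\mathcal E}\le2(2\eps)^{1-k}\prod_{j\in J}\omega_j\int_{Q_{2R}(J)}\mathbf 1\Big\{\Big\lVert\sum_jb_jW_j\Big\rVert\le2\eps k\Big\}\,db,
\]
where the integral is $(k-1)$-dimensional. Bound $\prod_J\omega_j$ by $\prod_{J_1}\omega_j^2+\prod_{J_2}\omega_j^2$ and take expectations. In each of the two terms, condition on the half that carries the weights and apply \eqref{eq:half} to the other half. This gives $\Pr(\mathcal E)\le C_R^k\,\eps^{1-k}\eps^{2k-1}$.
\end{proof}

\section{Discretization}\label{sec:disc}

\subsection{Polynomials with slow decay}

Fix an admissible $X$, and let $Y,Y',Y_1,Y_2,\dots$ be independent copies of $\bar X$. We view $F\in(\R^n)^{\otimes j}$ as a $j$-linear form. We also view it as the linear map $y\mapsto Fy:=F(y,\cdot,\dots,\cdot)$. Put
\[
\bias(F):=\E e^{\ii F(Y_1,\dots,Y_j)}.
\]
This lies in $[0,1]$, because $Y_j$ is a difference of two independent copies of $X$. For $t\in(0,1)$, let
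\[
\cT_j(t):=\{F:\norm F\le1,\ \bias(\theta F)>t^{-1}e^{-t\theta^2}\text{ for some }0\le\theta\le t\sqrt n\}.
\]
These sets shrink as $t$ decreases. We count their elements through their contractions. Over $\mathbb F_2$, biased polynomials are counted through their derivatives in a similar spirit \cite{KLP}.

\begin{lemma}\label{lem:tensor}
For $1\le j\le d$ and $\rho,\eta\in(0,1)$ there is $t=t(j,\rho,\eta,B)>0$ such that every $\rho$-separated subset of $\cT_j(t)$ has at most $\exp(\eta n^j)$ elements.
\end{lemma}
\begin{proof}
Let $j=1$. There is $s_0=s_0(B)>0$ such that each coordinate of $Y$ has characteristic function in $[0,e^{-s^2/2}]$ for $|s|\le s_0$. Let $v\in\cT_1(t)$ with witness $\theta$. The coordinates with $|\theta v_l|\le s_0$ then have sum of squares at most $2t$. There are at most $t^2n/s_0^2$ other coordinates. So $v$ is within $\sqrt{2t}$ of a vector in the unit ball with support of that size. For small $t$, the claim follows by counting supports and using the volume bound.

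Let $j\ge2$. We choose constants in the following order.
\begin{itemize}
\item Take $\gamma\in(0,1/4)$ with $3\gamma\log(5/\rho)\le\eta/4$.
\item Take $\eta_1\in(0,\eta/8]$ so small that, by (F2), for every subspace $U$ of codimension at least $\gamma n$,
\begin{equation}\label{eq:far}
\Pr\big(\dist(Y-Y',U)\le\sqrt{\gamma n}\big)\le\tfrac12e^{-3\eta_1n}.
\end{equation}
\item Let $C_1$ be the constant in (F1) for $Y$. By (F3), take $R\ge1$ such that, whenever $\norm F\le1$, the ball of radius $C_1\sqrt n$ splits into at most $e^{\eta_1n}$ cells whose images under $F$ have diameter at most $R$.
\item Take $\tau\in(0,1)$ with $\tau^\gamma e^{4C_1^2}<\sqrt\gamma$, and put $\rho_1=\tau\rho/(4R)$.
\item By induction, take $t_1$ such that $\cT_{j-1}(t_1)$ has a $\rho_1$-net $\cN$ with $|\cN|\le\exp(\eta n^{j-1}/4)$.
\item Take $t>0$ with $t\le t_1/(8R)$ and $8t^3\le\eta_1$.
\end{itemize}

\emph{Step 1: many contractions have slow decay.}
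Let $F\in\cT_j(t)$ with witness $\theta$, and put $\beta=t^{-1}e^{-t\theta^2}\ge e^{-t^3n}$. We have $\bias(\theta F)=\E\bias(\theta FY)$. So the set of $y$ with $\norm y\le C_1\sqrt n$ and $\bias(\theta Fy)\ge\beta/2$ has probability at least $\beta/2-e^{-n}\ge\beta/4$. Its intersection $\mathcal A$ with some cell has probability at least $\beta e^{-\eta_1n}/4$.

Let $y,y'$ be independent, with the law of $Y$ conditioned on $\mathcal A$. By Cauchy--Schwarz,
\[
\E_{y,y'}\bias(\theta F(y-y'))=\E_{Y_2,\dots,Y_j}\big|\E_ye^{\ii\theta F(y,Y_2,\dots,Y_j)}\big|^2\ge\beta^2/4 .
\]
So $\bias(\theta F(y-y'))\ge\beta^2/8$ with probability at least $\beta^2/8$. We always have $\norm{F(y-y')}\le R$. Also $R\theta\le t_1\sqrt n$ and $\beta^2/8>t_1^{-1}e^{-t_1(R\theta)^2}$. Therefore the set
\[
\mathcal Z_F:=\{z:\norm z\le2C_1\sqrt n,\ Fz/R\in\cT_{j-1}(t_1)\}
\]
satisfies
\begin{equation}\label{eq:many}
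\Pr(Y-Y'\in\mathcal Z_F)\ge\beta^4e^{-2\eta_1n}/128\ge e^{-3\eta_1n}.
\end{equation}

\emph{Step 2: sampling.}
Let $n'=n-\lceil\gamma n\rceil$, and let $z_1,\dots,z_{n'}$ be independent copies of $Y-Y'$. Say that this tuple \emph{serves} $F$ if each $z_l$ lies in $\mathcal Z_F$ and is at distance more than $\sqrt{\gamma n}$ from the span of its predecessors. By \eqref{eq:far} and \eqref{eq:many}, each $F\in\cT_j(t)$ is served with probability at least
\[
(e^{-3\eta_1n}/2)^n\ge e^{-4\eta_1n^2}\ge e^{-\eta n^j/2}.
\]

\emph{Step 3: one tuple serves few tensors.}
Let $\mathcal F\subset\cT_j(t)$ be $\rho$-separated, and fix a tuple serving some member of $\mathcal F$. Let $M$ be the matrix with columns $z_l/\sqrt n$. The product of its $n'$ singular values is at least $\gamma^{n/2}$, and the sum of their squares is at most $4C_1^2n$. If $r$ of them are below $\tau$, the product is at most $\tau^re^{4C_1^2n}$. Hence $r\le\gamma n$. The left singular vectors with singular value at least $\tau$ therefore span a subspace $U$ of codimension at most $3\gamma n$.

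Label each served $F$ by the list of points of $\cN$ nearest to $Fz_l/R$, $l\le n'$. There are at most $e^{\eta n^j/4}$ labels. If $F,F'$ have the same label, then
\[
\norm{(F-F')P_U}\le\tau^{-1}\norm{(F-F')M}\le2R\rho_1/\tau=\rho/2.
\]
So the maps $FP_{U^\perp}$, for $F\in\mathcal F$ with a given label, are $\rho/2$-separated. They lie in a unit ball of dimension at most $3\gamma n^j$, so there are at most $(5/\rho)^{3\gamma n^j}\le e^{\eta n^j/4}$ of them.

Thus any tuple serves at most $e^{\eta n^j/2}$ members of $\mathcal F$. Taking expectations and using Step 2 gives $|\mathcal F|\le e^{\eta n^j}$.
\end{proof}

We pass to polynomials by Weyl differencing. Let $\cS_X(t)$ be the set of unit $f\in\mathcal P$ such that $|\E e^{\ii\theta f(X)}|>t^{-1}e^{-t\theta^2}$ for some $0\le\theta\le t\sqrt n$.

\begin{lemma}\label{lem:poly}
For $\rho,\eta\in(0,1)$ there is $t=t(d,\rho,\eta,B)\in(0,1)$ such that every $\rho$-separated subset of $\cS_X(t)$ has at most $\exp(\eta n^d)$ elements.
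\end{lemma}
\begin{proof}
Choose an integer $q\ge d$ with $(3/q)\log(5/\rho)\le\eta/2$. Partition $[n]$ into $q$ blocks of size at most $2n/q$. Call a monomial \emph{transversal} if it has $d$ variables, in distinct blocks. At most $3n^d/q$ monomials of $\mathcal P$ are not transversal.

For each set of $d$ blocks $I_1,\dots,I_d$, let $F$ be the tensor supported on $I_1\times\dots\times I_d$ whose entries are the corresponding coefficients of $f$. Apply Cauchy--Schwarz $d$ times, duplicating the variables in $I_l$ at the $l$th step. The resulting $d$-fold difference kills every monomial that misses one of these blocks. Hence
\[
|\E e^{\ii\theta f(X)}|^{2^d}\le\bias(\theta F).
\]
So $f\in\cS_X(t)$ implies $F\in\cT_d(2^dt)$.

By Lemma~\ref{lem:tensor}, for small $t$ the last set has a $\rho/(4q^d)$-net of size at most $\exp(\eta n^d/(2q^d))$. Label $f$ by the net points nearest to its at most $q^d$ tensors. There are at most $e^{\eta n^d/2}$ labels. Polynomials with the same label have transversal parts within $\rho/2$ of each other. In a $\rho$-separated set, their remaining parts are therefore $\rho/2$-separated. So each label is used at most $(5/\rho)^{3n^d/q}\le e^{\eta n^d/2}$ times.
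\end{proof}

\begin{proposition}\label{prop:regular}
The constant $c_0$ can be chosen so that, for each $I\subset[m]$ with $|I|\ge m/2$, the space $K_I$ is regular with probability at least $1-e^{-cm}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:tail} and Markov's inequality there is $c_1>0$ such that every fixed unit $g\in V$ satisfies
\[
\Pr\Big(\sum_{i\in I}|g(X_i)|^\alpha\le c_1m\Big)\le e^{-c_1m}.
\]
Choose $\rho$ with $C\rho^\alpha\le c_1$, where $C$ is the constant in Lemma~\ref{lem:quasi}. Choose $\eta\le c_1\kappa/2$. Let $c_0$ be the value of $t$ given by Lemma~\ref{lem:poly}. Then $\cS:=V\cap\bigcup_{i\le m}\cS_{X_i}(c_0)$ contains a $\rho$-net of itself of size at most $me^{c_1m/2}$.

If $K_I$ is not regular, it contains some $f\in\cS$. On the event of Lemma~\ref{lem:quasi} with $W=V$, the net point $g$ nearest to $f$ satisfies $\sum_{i\in I}|g(X_i)|^\alpha\le c_1m$. So the probability of failure is at most $e^{-m}+me^{-c_1m/2}$.
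\end{proof}

\subsection{Large values of the characteristic function}

The next lemma replaces the counting of lattice points. Its proof is the classical Hal\'asz--Montgomery argument for large values \cite{Mon}.

\begin{lemma}\label{lem:large}
Let $K$ be a regular subspace of dimension $n$. Let $\omega\in(0,1)$, $\beta>0$ and $D\ge c_0\sqrt n$, and assume that $c_0^{-1}e^{-c_0\omega^2n}\le\beta^2/2$. Then every $\omega\sqrt n$-separated subset of
\[
\{g\in K:\norm g\le2D,\ \max_i|\Phi_i(g)|\ge\beta\}
\]
has at most $2m\beta^{-2}\big(9D/(c_0\sqrt n)\big)^n$ elements.
\end{lemma}
\begin{proof}
Cover the ball of radius $2D$ in $K$ by at most $(9D/(c_0\sqrt n))^n$ balls of radius $c_0\sqrt n/2$. Fix one of them and an index $i$. Let $g_1,\dots,g_r$ be the points of the separated set in this ball that have $|\Phi_i(g_l)|\ge\beta$.

Their differences lie in $K$ and have norms in $[\omega\sqrt n,c_0\sqrt n]$. By regularity, $|\Phi_i(g_l-g_{l'})|\le\beta^2/2$ for $l\ne l'$. For suitable complex numbers $\zeta_l$ of modulus one,
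\[
r^2\beta^2\le\Big|\E\sum_l\zeta_le^{\ii g_l(X_i)}\Big|^2\le\E\Big|\sum_l\zeta_le^{\ii g_l(X_i)}\Big|^2\le r+r^2\beta^2/2.
\]
Thus $r\le2\beta^{-2}$.
\end{proof}

\section{The distance theorem}\label{sec:distance}

\subsection{A normal subspace with large LCD}

\begin{theorem}\label{thm:lcd}
There are $\lambda,\mu,c>0$ with the following property. Let $1\le k\le\lambda n$, $L^2=8k$ and $|I|=m-k$. With probability at least $1-e^{-cn}$, the space $K_I$ contains a regular subspace $E$ of dimension $k$ with
\[
\LCD(E)\ge\overline D:=\sqrt n\,e^{\mu n/k}.
\]
\end{theorem}
\begin{proof}
Let $\omega\in(0,1)$ be a constant to be chosen. Put $\mu=c_0\omega^2/20$ and $\beta=e^{-9\mu n}$, so that the assumption on $\beta$ in Lemma~\ref{lem:large} holds. Take $\lambda\le u^2c_0^2/16$ so small that $(2k/n)^{4k}\ge e^{-\mu n}$ for $k\le\lambda n$. The constants $C$ below do not depend on $\omega$, $\mu$ or $\lambda$.

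Split $I$ into $I_0$ of size $m-n\ge m/2$ and $I_1$ of size $n-k$. Condition on the points indexed by $I_0$. By Proposition~\ref{prop:regular}, we may assume that $K_{I_0}$ is regular. Fix an $n$-dimensional subspace $K\subset K_{I_0}$. Since $\dim(K\cap K_{I_1})\ge k$, it suffices to show that all unit vectors of $K\cap K_{I_1}$ have LCD at least $\overline D$.

By Lemma~\ref{lem:lcd}, a unit vector of $K$ with smaller LCD lies in one of the $O(n)$ level sets
\[
S_D:=\{f\in K:\norm f=1,\ D\le\LCD(f)<2D\},\qquad D=2^lc_0\sqrt n\le\overline D,\quad l\ge0.
\]
Fix $D$. For each $f\in S_D$, the definition of the LCD gives an index $i$ and a number $\theta_f\in[D,2D)$ with
\[
|\Phi_i(\theta_ff)|>(L/2D)^{8k}\ge(2k/n)^{4k}e^{-8\mu n}\ge\beta .
\]
Let $\cN_D$ be a maximal $\omega\sqrt n$-separated subset of $\{\theta_ff:f\in S_D\}$. It does not depend on the points indexed by $I_1$. By Lemma~\ref{lem:large},
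\begin{equation}\label{eq:netsize}
|\cN_D|\le2me^{18\mu n}(CD/\sqrt n)^n .
\end{equation}

Let $g\in\cN_D$. Then $\norm g\ge D$, and $g/\norm g$ has LCD at least $D$. Since $\omega\sqrt n\ge2\pi$, \eqref{eq:onedim} gives
\[
\Pr(|g(X_i)|\le s\omega\sqrt n)\le Cs\,\omega\sqrt n/D\qquad(s\ge1).
\]
Summing over integers $s\ge1$ with weights $e^{-(s-1)^\alpha}$, we get $\E\exp(-|g(X_i)/(\omega\sqrt n)|^\alpha)\le C\omega\sqrt n/D$. Let $C_2$ be the constant in Lemma~\ref{lem:quasi}. By independence and Markov's inequality,
\begin{equation}\label{eq:netprob}
\Pr\Big(\sum_{i\in I_1}\Big|\frac{g(X_i)}{\omega\sqrt n}\Big|^\alpha\le C_2n\Big)\le e^{C_2n}(C\omega\sqrt n/D)^{n-k}.
\end{equation}

The event of Lemma~\ref{lem:quasi} for $K$ and $I_1$ fails with probability at most $e^{-n}$. On that event, if some $f\in S_D$ lies in $K_{I_1}$, then the point of $\cN_D$ nearest to $\theta_ff$ satisfies the inequality in \eqref{eq:netprob}. By \eqref{eq:netsize}, the probability that some net point does so is at most
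\[
2me^{18\mu n}C^n(D/\sqrt n)^k\omega^{n-k}\le2me^{19\mu n}C^n\omega^{n/2}.
\]
This is at most $e^{-n}$ once $\omega$ is small enough. A union bound over $D$ finishes the proof.
\end{proof}

\subsection{Proving the distance theorem}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
We have $H^\perp=K_{[m-k]}$. Condition on $H$, and assume that $H^\perp$ contains a subspace $E$ as in Theorem~\ref{thm:lcd}. Projecting onto $E$ cannot decrease the concentration function. So Proposition~\ref{prop:sb} gives the bound $(C\eps)^k$ for
\[
\eps\ge\eps_0:=2\pi\sqrt{k/n}\;e^{-\mu n/k}.
\]
For smaller $\eps$, monotonicity gives the bound $(C\eps_0)^k$. This is at most $e^{-\mu n}$ after decreasing $\lambda$.
\end{proof}

\section{The smallest singular value}\label{sec:smin}

For $a\in\R^m$, write $Aa=\sum_ia_i\phi_i\in V$. Call $a$ \emph{$\delta$-sparse} if $|\supp a|\le\delta m$.

\subsection{Compressible combinations}

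\begin{lemma}\label{lem:norms}
With probability at least $1-e^{-cn}$, we have $cm\le\norm{\phi_i}^2\le Cm$ for all $i$.
\end{lemma}
\begin{proof}
The upper bound follows from (F1) and $\norm{\phi_i}^2\le(1+\norm{X_i}^2)^d$.

By Proposition~\ref{prop:regular}, there exists a regular subspace $K$ of dimension $w=\lfloor m/2\rfloor$. Fix one. Let $g$ be a standard Gaussian vector in $K$, and let $s^2=c_0^2n/(4w)$. Outside an event of probability $2e^{-cw}$, we have $\sqrt w/2\le\norm g\le2\sqrt w$. Hence
\[
\E e^{-s^2\norm{P_K\phi_i}^2/2}=\E_g\Phi_i(sg)\le c_0^{-1}e^{-c_0^3n/16}+2e^{-cw}.
\]
By Markov's inequality, $\Pr(\norm{\phi_i}^2\le c_0w/4)\le Ce^{-c_0^3n/32}$. Now take a union bound over $i$.
\end{proof}

Next we show that small sets of the $\phi_i$ are nearly orthogonal. The proof follows the decoupling and dyadic decomposition method of \cite{ALPT,GLPT}, with parameters chosen to give failure probability $e^{-cn}$.

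\begin{lemma}\label{lem:sparse}
For every $\zeta>0$ there is $\delta\in(0,1/4)$ such that, with probability at least $1-e^{-c_\zeta n}$, every $\delta$-sparse unit vector $a$ satisfies
\[
\Big|\sum_{i\ne j}a_ia_j\ip{\phi_i}{\phi_j}\Big|\le\zeta m.
\]
\end{lemma}
\begin{proof}
We choose $\nu\in(0,1/2)$ small in terms of $\zeta$, and then $\delta,\sigma>0$ small in terms of $\nu$. Let $s$ range over the powers of two in $[1,\delta m]$. Put
\[
w_s=s^{-1/(4d)}+(s/m)^{1/(4d)},\qquad q_s=\lfloor\nu^2w_s^2s\rfloor,\qquad h_s=C_\nu\Big(\frac{s\log(em/s)+\sigma n}{w_s^2s}\Big)^{d/2}.
\]
Then $w_s\le2$ and $\sum_sw_s\le C$.

For each $J\subset[m]$ with $|J|\le2s$, fix a $\nu w_s$-net in the unit ball of $\R^J$. The number of pairs $(J,x')$, with $x'$ in the net for $J$, is at most $\exp(C'_\nu s\log(em/s))$. For such a pair, the polynomial $f=Ax'$ is independent of the points $X_i$ with $i\notin J$. Call such an index $i$ \emph{exceptional} if $|f(X_i)|>h_s\norm f$. By Lemma~\ref{lem:tail}, there are more than $q_s$ exceptional indices with probability at most
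\[
\Big(\frac{2em}{q_s+1}\,e^{-ch_s^{2/d}}\Big)^{q_s+1}.
\]
We have $q_s+1\ge\nu^2w_s^2s$. So for $C_\nu$ large, with probability at least $1-e^{-\sigma n}$, no pair at any scale $s$ has more than $q_s$ exceptional indices. We work on this event and on that of Lemma~\ref{lem:norms}. Since $d\ge2$ and $m\ge\kappa n^d$, for small $\delta$ and $\sigma$ we have
\begin{equation}\label{eq:hsum}
\sum_s\sqrt s\,h_s\le C_\nu\sum_s\Big(\sqrt m\,(s/m)^{1/4}\log^{d/2}(em/s)+(\sigma n)^{d/2}s^{-1/4}\Big)\le\nu\sqrt m .
\end{equation}

Let $\Lambda$ be the supremum of $\norm{Aa}$ over $\delta$-sparse unit vectors, and fix such a vector $a$. Write $a_T$ for its restriction to a set $T$. For a uniformly random $T\subset[m]$,
\[
\sum_{i\ne j}a_ia_j\ip{\phi_i}{\phi_j}=4\,\E_T\ip{Aa_T}{Aa_{T^c}} .
\]
Order the support of $a$ by decreasing $|a_i|$, and let block $s$ consist of positions $s,\dots,2s-1$. Group the pairs in $T\times T^c$ by the later of their two blocks. For each $s$ this gives two terms of the form $\ip{Ax}{Ay}$. Here $x,y$ are restrictions of $a$ to disjoint sets, with
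\[
|\supp x|\le2s,\qquad|\supp y|\le s,\qquad\max_i|y_i|\le s^{-1/2}.
\]

Replace $x$ by its nearest net point $x'$ for $J=\supp x$. This changes the term by at most $\nu w_s\Lambda^2$. With $f=Ax'$ we have $\norm f\le\Lambda$ and $\ip f{Ay}=\sum_iy_if(X_i)$. The restriction of $y$ to the exceptional indices has norm at most $\sqrt{q_s/s}\le\nu w_s$, so it contributes at most $\nu w_s\Lambda^2$. The other indices contribute at most $\sqrt s\,h_s\Lambda$. Summing over $s$ and using \eqref{eq:hsum}, we get
\[
\Big|\sum_{i\ne j}a_ia_j\ip{\phi_i}{\phi_j}\Big|\le C\nu(\Lambda^2+m).
\]
Adding the diagonal terms gives $\Lambda^2\le Cm+C\nu(\Lambda^2+m)$. So $\Lambda^2\le Cm$ for small $\nu$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:comp}
There are $\delta,\rho\in(0,1/2)$ such that, with probability at least $1-e^{-cn}$, every unit vector $a$ within $\rho$ of a $\delta$-sparse vector satisfies $\norm{Aa}\ge c\sqrt m$.
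\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:norms} and~\ref{lem:sparse} with $\zeta$ small, we have $c\sqrt m\norm x\le\norm{Ax}\le C\sqrt m\norm x$ for all $\delta$-sparse $x$. Every vector is a sum of at most $2/\delta$ disjointly supported $\delta$-sparse vectors. So $A$ has operator norm at most $C\sqrt{m/\delta}$. Take $\rho$ to be a small multiple of $\sqrt\delta$.
\end{proof}

\subsection{Proving the singular value estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the reduction to distances from \cite{RV08,RV09}. Let $\delta,\rho$ be as in Corollary~\ref{cor:comp}, and put $R=\sqrt{2/\delta}/\rho$. We may assume $\eps\le\rho/(2R)$, since otherwise the bound is trivial for large $C$. Let $\lambda_1\le\min\{\delta/4,\lambda/2\}$ be a small constant, and suppose first that $k\le\lambda_1m$.

Assume that the event of Corollary~\ref{cor:comp} holds, and that $\norm{Aa}\le\eps k/\sqrt m$ for a unit vector $a$ supported on $[N]$. For small $\lambda_1$, the vector $a$ is then not within $\rho$ of a $\delta$-sparse vector. So more than $\delta m$ of its coordinates exceed $\rho/\sqrt m$ in absolute value. At least $\delta m/2$ of them therefore satisfy
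\[
\rho\le\sqrt m\,|a_i|\le\sqrt{2/\delta}.
\]
A proportion at least $(\delta/4)^k$ of the $k$-subsets $J\subset[N]$ consist of such coordinates. For each such $J$, divide $a$ by its first coordinate in $J$. This shows that the event
\[
\mathcal E_J:=\Big\{\exists b\in Q_R(J):\Big\lVert P_{K_{[N]\setminus J}}\sum_{j\in J}b_j\phi_j\Big\rVert\le\frac{\eps k}\rho\Big\}
\]
holds. By Markov's inequality,
\begin{equation}\label{eq:reduce}
\Pr(\smin\le\eps k/\sqrt m)\le e^{-cn}+(4/\delta)^k\max_J\Pr(\mathcal E_J).
\end{equation}

Fix $J$, and note that $|[N]\setminus J|=m-(2k-1)\ge m/2$. Outside an event of probability $p$, the space $K_{[N]\setminus J}$ contains a subspace $E$ of dimension $2k-1$ satisfying \eqref{eq:good}, with the following values of $D$ and $p$.
\begin{itemize}
\item If $k\le\lambda_1n$, take $D=\sqrt n\,e^{\mu n/(2k)}$ and $p=e^{-cn}$. This uses Theorem~\ref{thm:lcd} and \eqref{eq:eight}.
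\item If $\lambda_1n<k\le\lambda_1m$, take $D=c_0\sqrt n$ and $p=e^{-cm}$. This uses Proposition~\ref{prop:regular}.
\end{itemize}
The constants in $p$ do not depend on $\lambda_1$. So for small $\lambda_1$ we have $(4/\delta)^kp\le e^{-cn}$ in both cases.

Put $\eps_0=4\pi R\rho/D$. For $\eps\ge\eps_0$, condition on the points outside $J$ and apply Proposition~\ref{prop:uniform}. This gives $\Pr(\mathcal E_J)\le(C\eps)^k+p$. By \eqref{eq:reduce} and monotonicity in $\eps$,
\[
\Pr(\smin\le\eps k/\sqrt m)\le(C\eps)^k+(C\eps_0)^k+e^{-cn}.
\]
In both cases $(C\eps_0)^k\le e^{-cn}$. This proves the theorem for $k\le\lambda_1m$.

Finally, let $k>\lambda_1m$ and put $k_0=\lfloor\lambda_1m\rfloor$. Adding vectors cannot increase $\smin$. So the result for $k_0$ bounds our probability by $(C_3\eps)^{k_0}+e^{-cn}$ for a constant $C_3$. If $C_3\eps\le1/2$, this is at most $2e^{-cn}$. Otherwise $(2C_3\eps)^k\ge1$, and there is nothing to prove.
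\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
For simple tensors, concatenate the factors into one admissible vector in $\R^{d\ell}$. Let $V$ be spanned by the monomials with one variable from each factor. Then $m=d^{-d}n^d$, and $\phi_i$ is the tensor itself.

For Boolean powers, let $V$ be spanned by the monomials whose degree is at most $d$ and has the same parity as $d$. These are exactly the functions that occur as coordinates of $X^{\otimes d}$. Each occurs at least once, so $\norm{\sum a_iX_i^{\otimes d}}\ge\norm{\sum a_i\phi_i}$.
\end{proof}

\begin{remark}\label{rem:sharp}
In Theorem~\ref{thm:main} with $N=m$, we also have $\Pr(\smin\le C/\sqrt m)\ge c$. The argument is that of \cite{RVupper}.

By the theorem, $\phi_2,\dots,\phi_m$ are linearly independent with probability $1-o(1)$. On this event, let $H$ be their span and let $y_2,\dots,y_m$ be the dual basis in $H$. Then $\norm{y_j}^{-1}$ is the distance from $\phi_j$ to an independent subspace of codimension $2$. So $\norm{y_j}^{-2}$, restricted to this event, has expectation at most $2$. By Markov's inequality and Cauchy--Schwarz, $\sum_j\norm{y_j}^2\ge(m-1)/4$ with probability at least $1/3$.

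Condition on such $X_2,\dots,X_m$, and put $a=(1,-y_2(X_1),\dots,-y_m(X_1))$. Then $Aa=P_{H^\perp}\phi_1$ has mean square norm $1$. By Lemma~\ref{lem:tail} and the Paley--Zygmund inequality, $\norm a\ge c\sqrt m$ with probability at least $c$. The claim follows by Markov's inequality.
\end{remark}

\begin{remark}
We do not determine the best constant in the term $e^{-cn}$. In particular, Theorem~\ref{thm:main} does not give the rate conjectured in \cite{Luh} for Boolean tensors, which comes from two tensors agreeing up to sign. The order $d$ is fixed throughout, and the constants deteriorate quickly with $d$ in the induction of Lemma~\ref{lem:tensor}. Treating growing $d$ would require a more efficient entropy bound there.
\end{remark}

\end{document}
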